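# Smooth Non-Abelian Wormholes Threaded by a Yang–Mills–Higgs Field: Existence and a Critical Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that SU(2) Einstein–Yang–Mills–Higgs theory with a phantom field possesses smooth, asymptotically flat, non-Abelian wormholes. The solutions constructed numerically so far have a kink in the gauge field at the throat, and we show that their boundary condition admits no smooth wormhole. Let $\beta=8\pi G$ and let $v$ be the Higgs expectation value. In the Bogomol'nyi–Prasad–Sommerfield (BPS) limit with $\beta v^2<3/2$, we obtain symmetric wormholes with any number of gauge field nodes, either parity of the Higgs field, and any central radius in an explicit range. The constant $3/2$ is optimal, since above it only finitely many node numbers occur at a given radius. Families with any number of nodes also exist for every Higgs self-coupling. All these wormholes violate the null energy condition, and those with nodes are linearly unstable.

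## I. Introduction

The SU(2) Yang–Mills–Higgs (YMH) theory with an adjoint Higgs field contains the 't Hooft–Polyakov monopole [1], which is explicit in the BPS limit of vanishing Higgs potential [2]. In Einstein–Yang–Mills–Higgs (EYMH) theory there are gravitating monopoles and hairy black holes [3,4]. Their radial excitations were found numerically for $4\pi Gv^2<3/4$, which is also the range in which the extremal Reissner–Nordström solution is unstable [4]. Existence has been proved for a frozen Higgs field [4], and for the BPS monopole at weak gravity [5].

A phantom scalar field can support a traversable wormhole, the simplest being the neutral and charged solutions of Ellis and Bronnikov [6,7]. Hauser, Ibadov, Kleihaus and Kunz [8] found numerically a sequence of such wormholes with Yang–Mills hair and no Higgs field. Sobak [9] proved that they exist for every central radius and node number. Two-ended solutions are also known in a different theory, where the Higgs field itself is a ghost [10].

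Chew and Lim added an ordinary Higgs field and constructed nodeless wormholes numerically, in the BPS limit [11] and beyond it [12]. Both works solve the equations on one side of the throat, where they impose $K=1$ on the gauge function. We show below that such a solution cannot be continued to a smooth wormhole. To our knowledge, no smooth non-Abelian wormhole of this theory has been obtained, numerically or otherwise.

In this paper we prove that smooth wormholes exist. In the BPS limit the proof needs neither weak gravity nor small hair, and it identifies the coupling at which the infinite sequence of solutions ends. In section II we present the theory, the equations and the boundary conditions. In section III we state and prove the results. In section IV we summarize them and list what remains open.

## II. Theoretical Framework

### A. Theory and Ansätze

With unit gauge coupling, the action is that of [11,12],

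$$
\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{2\beta}+\frac12(\partial\psi)^2-\frac14F^a_{\mu\nu}F^{a\mu\nu}-\frac12D_\mu\phi^aD^\mu\phi^a-\frac\lambda4(\phi^a\phi^a-v^2)^2\right]. \tag{1}
$$

Here $\psi$ is the phantom field, $v>0$, and $\lambda=0$ is the BPS limit. We take $\psi=\psi(s)$ and

$$
g=-N^2dt^2+R^2(ds^2+d\Omega^2),\quad A=\frac{1-K}{2}(\tau_\varphi d\theta-\tau_\theta\sin\theta\,d\varphi),\quad \phi^a\tau^a=H\tau_r , \tag{2}
$$

where $N,R,K,H$ depend on $s\in\mathbb R$. The radial coordinate of [11] is $\eta=\eta_0\sinh s$.

### B. Ordinary Differential Equations (ODEs)

A prime denotes $d/ds$. We define

$$
\begin{gathered}
r=R/\sqrt\beta,\quad h=\sqrt\beta H,\quad \gamma=\sqrt\beta\,v,\quad W=Nr,\quad \sigma=N/r,\\
n=r'/r,\quad u=N'/N,\quad p=n+u,\quad Q=K^2-1+r^2h^2,\\
T=\frac{K'^2}{r^2},\quad P=\frac{(1-K^2)^2}{2r^2},\quad V=\frac\lambda4r^2(h^2-\gamma^2)^2 .
\end{gathered}\tag{3}
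$$

The $\theta\theta$ and $tt$ components of the trace-reversed Einstein equations, and the YMH equations, do not contain $\psi$:

$$(Wn)'=W(1-P-h^2K^2-V),\tag{4a}$$
$$(Wu)'=W(T+P-V),\tag{4b}$$
$$(\sigma K')'=\sigma QK,\tag{4c}$$
$$(Wh')'=Wh\,[\,2K^2+\lambda r^2(h^2-\gamma^2)\,].\tag{4d}$$

The phantom equation gives $\psi'=D/W$ with $D$ constant. With $E=\beta D^2/2$, the remaining Einstein equation is

$$
1-n^2-2un+T+\tfrac12h'^2-P-h^2K^2-V=E/W^2 .\tag{5}
$$

By (4), the left side $\mathcal C$ of (5) obeys $\mathcal C'=-2p\,\mathcal C$. Hence every solution of (4) satisfies (5) for some constant $E$, and it solves all the field equations with real $\psi$ if $E\ge0$. Combining (4a) and (5) gives

$$
(n/N)'=\left(E/W^2-T-\tfrac12h'^2\right)/N .\tag{6}
$$

### C. Geometrical Properties and Global Charges

We call a smooth solution on $\mathbb R$ a *wormhole* if, as $s\to\pm\infty$, we have $r\to\infty$, $n\to\pm1$, $K\to0$, $|h|\to\gamma$, and $N$ tends to a positive limit. It is *non-Abelian* if $K\not\equiv0$. It is *symmetric* if $r,N$ are even and each of $K,h$ is even or odd. We write $R_0=R(0)=\sqrt\beta\,r_0$. A local minimum of $R$ is a throat, and a local maximum is an equator.

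The magnetic charge has modulus $|1-K(\infty)^2|=1$. By (4b), the mass of a symmetric wormhole is

$$
GM=\lim_{s\to\infty}Ru=\frac{\sqrt\beta}{N(\infty)}\int_0^\infty W(T+P-V)\,ds ,\tag{7}
$$

which is positive in the BPS limit.

### D. Null Energy Condition (NEC)

The total energy density and radial pressure satisfy $\frac\beta2R^2(\rho+p_r)=T+\frac12h'^2-E/W^2$. If $n(0)=0$ and the end $s\to\infty$ is asymptotically flat, integration of (6) gives

$$
\int_0^\infty\frac{R^2}{N}(\rho+p_r)\,ds=-\frac{2}{\beta N(\infty)}<0 .\tag{8}
$$

Thus $E>0$ holds automatically, and it suffices to solve (4).

Equation (8) is a form of the familiar NEC violation by a wormhole [13]. It also applies to the boundary value problem of [11]. The fulfilment of the NEC at large $\beta$ reported there therefore cannot be a property of a solution of the field equations.

### E. Boundary Conditions

**Lemma 1.** *Let $K$ solve (4c) on an interval and tend to zero at both ends. Then $|K|<1$.*

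*Proof.* Suppose $\max K\ge1$, after changing the sign of $K$ if necessary. At a maximum with $K>1$, Eq. (4c) gives $K''>0$, which is impossible. If the maximum is $1$, then near each zero of $Y=1-K\ge0$,

$$(\sigma Y')'-\sigma K(1+K)Y=-\sigma r^2h^2K\le0 .$$

The strong maximum principle gives $K\equiv1$, a contradiction. ∎

The condition $K(0)=1$ of [11,12] is therefore incompatible with a smooth wormhole. On a half-line it forces $K'(0)<0$, by the boundary point form of the same principle. The reflected solution then needs a surface Yang–Mills current, which is absent from (1).

We instead write $K=af$, where $(\sigma f')'=\sigma Qf$, and impose at $s=0$

$$
r=r_0,\quad N=1/r_0,\quad n=u=0,\quad (f,f')=(1,0)\text{ or }(0,1),\quad (h,h')=(b,0)\text{ or }(0,b).\tag{9}
$$

These data give analytic symmetric solutions with $W(0)=1$. Changing signs, we may take $a\ge0$ and $b>0$. For a solution with $k$ nodes, $f$ has parity $(-1)^k$ and $m=\lfloor k/2\rfloor$ positive zeros.

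## III. Results and Discussions

We set $\lambda=0$ in subsections A and B.

### A. Probe Limit

At $a=0$ the function $f$ is a probe on an Abelian background. With $y=\arctan(\sinh s)$ and $\mu=1/(\sqrt2r_0)$, the background is

$$
W=\cosh s,\qquad r=r_0\frac{\cos\mu y}{\cos y},\qquad h=b\ \text{ or }\ h=by .\tag{10}
$$

For $s>0$, $n$ has the sign of $1-\mu$. If $\mu<1$, that is $R_0^2>\beta/2$, the metric is that of the charged wormhole [6,7]. On it we take $h=\gamma$ or $h=2\gamma y/\pi$, and consider the explicit linear equation

$$
(\sigma f')'=\sigma(r^2h^2-1)f .\tag{11}
$$

We say that **condition $C_k$** holds if the solution of (11) with parity $(-1)^k$ has more than $k$ zeros on $\mathbb R$.

**Proposition 1.** *Let $R_0^2>\beta/2$. Then $C_k$ holds if $2vR_0\cosh((k+1)\pi)\le1$. Moreover, $C_0$ holds if $vR_0\le0.45$ for even $H$, and if $vR_0\le0.78$ for odd $H$.*

*Proof.* On (10) we have $p=\tanh s$ and $0\le n\le p$, and (5) gives $P+n^2\le1$. By (4a) and (4b),

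$$(\sqrt\sigma)''/\sqrt\sigma=P+n^2-\tfrac12-\tfrac14p^2\le\tfrac12 .$$

Hence $\tilde f=\sqrt\sigma f$ obeys $\tilde f''+\Theta\tilde f=0$ with $\Theta\ge\frac12-v^2R_0^2\cosh^2s$. Under the first hypothesis, $\Theta\ge\frac14$ on $[0,(k+1)\pi]$. Sturm comparison then gives at least $m+1$ positive zeros.

For $C_0$ it suffices that the quadratic form of (11) be negative on the trial function $1/(Wr)$. With $\omega=W^{-1}r^{-4}$, its value is $\int_0^\infty\omega\,[(p+n)^2-1+r^2h^2]\,ds$. The identity $\int_0^\infty(\omega p)'ds=0$ gives $\int\omega(p^2+2pn)=\frac12\int\omega$. Also $(p+n)^2\le\frac43(p^2+2pn)$. So the form is negative if

$$
v^2R_0^2\ \overline{\xi^2h^2/\gamma^2}<\tfrac13\,\overline{\xi^4},\qquad \xi=r_0/r,\tag{12}
$$

where a bar is the mean over $y\in[0,\pi/2]$.

Since $\xi\ge\cos y$, we have $\overline{\xi^4}\ge3/8$, and so $\overline{\xi^2}\le\sqrt{8/3}\;\overline{\xi^4}$. For odd $H$, Chebyshev's integral inequality gives in addition $\overline{\xi^2h^2/\gamma^2}\le\frac13\overline{\xi^2}$, because $\xi$ decreases. The stated values now satisfy (12). ∎

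As $\beta\to0$ at fixed $R_0$, we have $\xi\to\cos y$, and for odd $H$ Eq. (12) holds up to $vR_0=1.38$. This includes the value $vR_0=1$ of the probe limit in [11].

### B. With Backreaction

**Theorem 1.** *Let $\lambda=0$.*

*(a) Let $0<\beta v^2<3/2$. Choose an integer $k\ge0$, a parity of $H$, and $R_0>0$. Assume either $R_0^2\le\beta/2$, or $R_0^2>\beta/2$ and $C_k$. Then there is a symmetric non-Abelian wormhole with these data for which $K$ has exactly $k$ zeros.*

*(b) Let $\beta v^2>3/2$ and $R_->0$. Then the number of zeros of $K$ is bounded over all symmetric non-Abelian wormholes with $R_0\ge R_-$.*

*(c) For any $\beta$ and $v$, there is no symmetric non-Abelian wormhole with sufficiently large $R_0$.*

We solve a boundary value problem on $[0,L]$ by a degree argument and then let $L\to\infty$. For $1\le L<\infty$, an *$L$-solution* is a solution of (4) and (9) on $[0,L]$, with $a\ge0$ and $b>0$, such that

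$$f(L)=0,\qquad h(L)=\gamma,\qquad n(L)\ge0 .$$

For $L=\infty$ the term means the right half of a symmetric non-Abelian wormhole.

In the estimates, $\gamma>0$ is arbitrary and $r_0$ lies in a compact interval $I\subset(0,\infty)$. Unless stated otherwise, the positive constants $c,C$ depend only on $\gamma$ and $I$.

#### 1. Basic estimates

For an $L$-solution, Lemma 1 applied on $[-L,L]$ gives $|K|<1$. Equations (4b) and (4d) give $u\ge0$, $h'\ge0$ and $0\le h\le\gamma$.

Without a Higgs field one has $p\ge\tanh s$ [9]. The term $-h^2K^2$ in (4a) spoils this bound, but it cancels from the equation for $q=p+\frac12hh'$:

$$
(Wq)'=W\left(1+T+\tfrac12h'^2\right),\qquad\text{so}\qquad q'=1-q^2+\tfrac12q\,hh'+T+\tfrac12h'^2 .\tag{13}
$$

Since $q(0)=0$, we get first $q\ge0$ and then $q\ge\tanh s$. Thus $We^{h^2/4}/\cosh s$ is nondecreasing, and

$$
W(t)\le\Gamma e^{t-s}W(s)\quad(0\le t\le s),\qquad \Gamma=2e^{\gamma^2/4}.\tag{14}
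$$

Write $\langle F\rangle(s)=W(s)^{-1}\int_0^sWF\,dt$, so that $|\langle F\rangle|\le\Gamma\int_0^se^{t-s}|F|\,dt$. Integration of (4) gives

$$
\begin{gathered}
n=\langle1-P-h^2K^2\rangle\le\Gamma,\qquad h'=\frac{h'(0)}W+2\langle K^2h\rangle,\qquad \frac{K'}{r^2}=\frac{\sigma(0)K'(0)}{W}+\Big\langle\frac{QK}{r^2}\Big\rangle,\\
u=\langle T+P\rangle=\frac{KK'}{r^2}+\Big\langle\frac{1-K^4}{2r^2}-h^2K^2\Big\rangle .
\end{gathered}\tag{15}
$$

The last form uses $(\sigma KK')'=\sigma(K'^2+QK^2)$. We integrate it with the help of $KK'/r^2=(K^2/2r^2)'+nK^2/r^2$. For $0\le S\le s$ this yields

$$
0\le\ln\frac{N(s)}{N(S)}\le\frac1{2r(s)^2}+2\Gamma\int_S^s\frac{dt}{r^2}+\Gamma\int_0^S\frac{e^{t-S}}{r^2}\,dt .\tag{16}
$$

**Lemma 2.** *Every $L$-solution satisfies $a+b+|E|\le C$ and*

$$
r\ge c,\qquad -Ce^{-2s}\le n\le\Gamma,\qquad u+h'+|K'|/r^2\le C .\tag{17}
$$

*Proof.* While $r\ge r_0/2$, Eq. (15) gives $|n|\le C$. Hence $r_0/2\le r\le2r_0$ on a fixed interval $[0,\delta]$. By (16) with $S=0$, both $W$ and $\sigma$ lie between $c$ and $C$ there.

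Integrating (4c) twice gives $|K(\delta)-K(0)|\ge cK'(0)-C$, so $K'(0)\le C$. Likewise $\gamma\ge h(\delta)\ge ch'(0)$. This bounds $a$ and $b$, and (5) at $s=0$ bounds $E$.

Now integrate (6) from $s$ to $L$. Since $n(L)\ge0$ and $N$ is nondecreasing,

$$n(s)\ge-|E|\int_s^LW^{-2}dt\ge-Ce^{-2s}.$$

Hence $r\ge c$. The remaining bounds follow from (15). ∎

#### 2. The asymptotic region

**Lemma 3.** *There is $r_*>\max I$ with the following property. Suppose $r$ first reaches $r_*$ at $S\le L-1$. Then $f$ has no zero in $[S+C,L)$, and on $[S,L]$*

$$
|K|+|K'|+u+|n-1|+h'+(\gamma-h)\le Ce^{-(s-S)} .\tag{18}
$$

*Proof.* *Step 1: the metric.* For $t\le S$ we have $r(t)\ge\max(c,r(S)e^{-\Gamma(S-t)})$. So the last term of (16) tends to zero as $r(S)\to\infty$. As long as $N(s)\le2N(S)$, Eq. (14) gives $r(s)\ge r(S)e^{s-S}/2\Gamma$. For large $r_*$ the right side of (16) is then below $\ln2$. By continuity $N\le2N(S)$ on all of $[S,L]$, and therefore

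$$
r(s)\ge r(t)\,e^{s-t}/2\Gamma\qquad(S\le t\le s).\tag{19}
$$

*Step 2: the matter fields.* Take $r_*\ge8\Gamma^2/\gamma$. Then there is a first point $s_1\ge S+1$ at which $rh\ge4\Gamma$. Put $h_1=h(s_1)$. For $s\ge s_1$, Eq. (19) gives $rh_1\ge2e^{s-s_1}$, so $Q\ge\frac34r^2h_1^2$.

Since $N'\ge0$, the function $\Phi=\exp(-\frac12h_1\int_{s_1}^sr\,dt)$ satisfies $(\sigma\Phi')'\le\sigma Q\Phi$. As $f$ vanishes at $L$, the maximum principle shows that $f$ has no zero in $[s_1,L)$ and that

$$
|f(s)|\le|f(s_1)|\,\Phi\le|f(s_1)|\exp(1-e^{s-s_1}).\tag{20}
$$

Next, $W\le C$ on $[0,1]$, so $h(1)\ge ch'(0)$. For $s\ge s_1$, Eq. (15) then gives $h'/h\le Ce^{-s}+2\langle K^2\rangle$. By (20), the integral of the right side over $[s_1,L]$ is at most $C$. Hence $h_1\ge c$. If $s_1>S+1$, then $r(s_1)=4\Gamma/h_1\le C$. With (19) we conclude that

$$
h_1\ge c,\qquad\text{and either}\quad s_1=S+1\quad\text{or}\quad r(S)e^{s_1-S}\le C .\tag{21}
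$$

In particular $s_1\le S+C$.

*Step 3: decay.* By (20), $K$ decays faster than any exponential in $s-S$. The same holds for $K'$, by the mean value theorem and (4c), because $u-n$ is bounded and $r\le r_*e^{\Gamma(s-S)}$.

The sum $T+P$ is bounded on $[0,S]$ and is $O(e^{-2(s-S)})$ afterwards. So (15) gives (18) for $u$ and $h'$, and hence for $\gamma-h$. Finally, (13) gives $(q-1)'\le-2(q-1)+Ce^{-(s-S)}$, while $q\ge\tanh s$. This proves (18) for $n=q-u-\frac12hh'$. ∎

**Lemma 4.** *There is $r_+=r_+(\gamma)$ such that no $L$-solution has $r_0\ge r_+$.*

*Proof.* For large $r_0$, repeat Steps 1 and 2 with $S=0$. Those steps used Lemma 2 only for the last term of (16), which is now absent, and to bound $W$ on $[0,1]$, where now $W\le2e^\Gamma$. So their constants depend on $\gamma$ alone. For large $r_0$, Eq. (21) forces $s_1=1$ and $h(1)\ge c$.

On $[0,1]$, both $W$ and $\sigma/\sigma(0)$ lie between $c$ and $C$. The linear equation (4d) gives $cbs\le h\le Cb$ there. Hence $b\ge c$ and $r^2h^2\ge cr_0^2s^2$. By (20) we have $ff'\le0$ at $s=1$, so $\int_0^1\sigma(f'^2+Qf^2)\,ds\le0$. Thus

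$$\int_0^1(f'^2+r_0^2s^2f^2)\,ds\le C\int_0^1f^2\,ds .$$

This fails for large $r_0$, since the lowest Neumann eigenvalue of $-d^2/ds^2+r_0^2s^2$ on $[0,1]$ tends to infinity. ∎

Lemma 4 proves Theorem 1(c).

#### 3. The inner region

Let $S$ be as in Lemma 3, with $S=L$ if $r$ never reaches $r_*$. The next lemma shows that a long inner region must be close to the throat geometry of the extremal Reissner–Nordström solution.

**Lemma 5.** *For every $\epsilon>0$ there is $\Lambda=\Lambda(\epsilon,\gamma,I)$ such that every $L$-solution satisfies*

$$|r^2-\tfrac12|+|n|+|u-1|+|K|+|K'|<\epsilon\quad\text{on }[\Lambda,S-\Lambda].$$

*Proof.* The system (4) is autonomous in $(r,n,u,K,K',h,h')$. By Lemma 2, on $[0,S]$ these variables stay in a fixed compact subset of $\{r>0\}$.

Suppose the claim fails at points $t_j$ of a sequence of solutions, with $t_j\to\infty$ and $S_j-t_j\to\infty$. A subsequence of the translates by $t_j$ converges to a bounded solution on $\mathbb R$. By (14) and (17), this limit has $n\ge0$, $u\ge0$ and $\mathcal C=0$. Thus (6) becomes $n'=un-T-\frac12h'^2$.

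Consider first such a solution with constant $r$. Then $K'=h'=0$, and (4) gives $K^2h=0$, $QK=0$ and $P=1$. If $K\ne0$, then $h=0$ and $K^2=1$, which contradicts $P=1$. So $K=0$ and $r^2=\frac12$. Now $u'=1-u^2$, whose only nonnegative solution on $\mathbb R$ is $u=1$.

In general $r$ is monotone, so it is constant on the $\alpha$- and $\omega$-limit sets. These consist of solutions of the kind just considered. Hence $r(\pm\infty)^2=\frac12$, and $r$ is constant after all. This contradicts the choice of $t_j$. ∎

On $[\Lambda,S-\Lambda]$, the function $w=-f'/f$ therefore obeys

$$
w'=w^2-(u-n)w-Q=\left(w-\tfrac12\right)^2+\tfrac12\left(\tfrac32-h^2\right)+O(\epsilon)(1+|w|).\tag{22}
$$

Between consecutive zeros of $f$, $w$ runs from $-\infty$ to $+\infty$. Equation (22) is the origin of the constant $3/2$. For a constant Higgs field it reduces to the oscillation criterion of [4].

#### 4. Proof of Theorem 1(a)

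Let $r_-$ be the prescribed value of $r_0$. Enlarge $r_+$ so that $r_+>\max(r_-,1)$, and put $I=[r_-,r_+]$. Constants may now also depend on $k$.

*Uniform bounds.* Consider $L$-solutions for which $f$ has $m$ zeros in $(0,L)$. Since $h^2\le\gamma^2<3/2$, Eq. (22) with small $\epsilon$ gives $w'\ge c(1+w^2)$. So every subinterval of $[\Lambda,S-\Lambda]$ of length $\pi/c$ contains a zero of $f$. Hence $S\le C$. For all large $L$, Lemma 3 applies and gives $n(L)\ge\frac12$.

*The shooting map.* Fix a large finite $L$. Let $\Omega$ be the relatively open set of $(r_0,a,b)\in I\times[0,\infty)\times(0,\infty)$ for which the solution exists on $[0,L]$ and has $n(L)>0$.

Define the continuous angle $\vartheta$ by $(f,\sigma f')=\varrho(\sin\vartheta,\cos\vartheta)$, with $\varrho>0$ and $\vartheta(0)\in\{0,\pi/2\}$. It crosses multiples of $\pi$ only with positive derivative. Put

$$F=(F_1,F_2)=\big(\vartheta(L)-(m+1)\pi,\ h(L)-\gamma\big).$$

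The zeros of $F$ in $\Omega$ are exactly the $L$-solutions just considered. They form a compact subset of $\Omega$. Indeed, by Lemma 2 any sequence of them has a subsequence converging to a solution on $[0,L]$. The limit has $F=0$ and $n(L)\ge\frac12$, and it has $b>0$ because $h(L)=\gamma$.

*The degree.* Suppose $F$ has no zero with $r_0=r_-$. By Lemma 4 it has none with $r_0=r_+$. The Brouwer degree is invariant under a homotopy whose zero set is compact in its open domain [14]. So the degree of $F$ as a function of $(r_0,b)$ is independent of $a$. It vanishes, because there are no zeros for large $a$.

We now compute the degree at $a=0$ from (10). The slice of $\Omega$ has interior

$$\max(r_-,1/\sqrt2)<r_0<r_+,\qquad b>0 .$$

The component $F_2$ is $b-\gamma$ or $by(L)-\gamma$. It is increasing in $b$ and vanishes at a value $b_L$ independent of $r_0$. It remains to find the sign of $F_1$ at the ends of the $r_0$ interval, with $b=b_L$.

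- If the left end is $1/\sqrt2$, the equation there is $f''+\tanh s\,f'+(1-h^2/2)f=0$. Since $h^2\le\gamma^2<3/2$, the number of zeros in $(0,L)$ tends to infinity with $L$. So $F_1>0$ for large $L$.
- If the left end is $r_->1/\sqrt2$, then $F_1>0$ for large $L$, by $C_k$ and the convergence of $b_L$ to $\gamma$ or $2\gamma/\pi$.
- At $r_+$, Eq. (10) gives $r^2h^2\ge cr_+^2\min(s,1)^2$ with $c$ depending only on $\gamma$. If $r_+$ was chosen large enough, the last step of Lemma 4, applied to $f$ cut off at its first positive zero, excludes a zero in $(0,L]$. So $F_1<0$.

The degree is therefore $\pm1$, a contradiction. Hence for every large $L$ there is an $L$-solution with $r_0=r_-$ and $m$ zeros in $(0,L)$.

*The limit.* Let $L\to\infty$ along a sequence for which $(a,b)$ converges. By Lemma 2 the limiting solution exists on $[0,\infty)$. Since $S\le C$ uniformly, it inherits (18). Thus $r$ is comparable to $e^s$, and

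$$n-1,\qquad N-N(\infty),\qquad h-\gamma,\qquad K$$

are all $O(1/r)$. Reflection gives a wormhole, with $E>0$ by (8).

By Lemma 3, the approximating solutions have $m\pi<\vartheta<(m+1)\pi$ on $[C,L)$. The limit satisfies the weak inequalities on $[C,\infty)$. They are strict for $s>C$, because $\vartheta'>0$ at multiples of $\pi$. So $f$ has exactly $k$ zeros on $\mathbb R$.

If $a=0$, the limit would be an Abelian wormhole (10). Then $R_0^2>\beta/2$ and $C_k$ would fail, contrary to the hypothesis. Hence $a>0$. ∎

#### 5. Proof of Theorem 1(b)

By Lemma 4 we may take $I$ compact. Here $L=\infty$. Choose $\gamma_1,\gamma_2>0$ with $\frac32<\gamma_1^2<\gamma_2^2<\min(\gamma^2,2)$, and then fix a small $\epsilon$.

On $[0,\Lambda]$ and $[S-\Lambda,s_1]$, the lengths and the coefficients of (4c) are bounded. So these intervals contain at most $C$ zeros, and there are none beyond $s_1$.

On the part of $[\Lambda,S-\Lambda]$ where $h\ge\gamma_1$, Eq. (22) gives $w'<0$ at $w=\frac12$. That part therefore contains at most one zero. If nothing of $[\Lambda,S-\Lambda]$ remains, we are done. Otherwise let $t_i$ be its last point with $h\le\gamma_i$. It suffices to prove $t_1\le C$.

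On $[\Lambda,t_2]$ we have

$$K''+K'+\nu K=O(\epsilon)(|K|+|K'|),\qquad \nu=1-h^2/2\ge c,\qquad\nu'\le0 .$$

The positive definite form $\mathcal E=K'^2+KK'+(\nu+\frac12)K^2$ satisfies

$$\mathcal E'\le-K'^2-\nu K^2+O(\epsilon)\mathcal E\le-c\,\mathcal E .$$

Hence $|K|+|K'|\le Ce^{-cs}$ on $[0,t_2]$, and (15) gives $h'\le Ce^{-cs}$ there.

If $t_2<S-\Lambda$, then $h(t_2)=\gamma_2$. If $t_2=S-\Lambda$, the bound on $K$ extends to $s_1$ by Gronwall's inequality, and beyond $s_1$ by (20). Then $h'\le Ce^{-cs}$ on all of $[0,\infty)$.

In both cases $h$ rises from $h(t_1)\le\gamma_1$ to $\gamma_2$ while $h'\le Ce^{-cs}$. Thus $\gamma_2-\gamma_1\le Ce^{-ct_1}$, so $t_1\le C$. ∎

#### 6. Throats

For odd $k$ and $R_0^2<\beta/2$, Eq. (4a) gives $n'(0)=1-1/(2r_0^2)<0$. These wormholes have an equator at $s=0$ and at least two throats.

For $\beta v^2\le1$ and $R_0^2>\beta/2$, we have $1-P-h^2K^2>K^2(1-K^2)\ge0$ as long as $r^2>\frac12$. So $n>0$ for all $s>0$, and there is a single throat. Similar statements hold without a Higgs field [9].

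### C. Beyond the BPS Limit

For $\lambda>0$ we use bifurcation from a simple eigenvalue, in the spirit of [15].

**Theorem 2.** *Let $\lambda>0$, $0<\beta v^2<3/2$ and $k\ge0$. For every sufficiently small amplitude $a>0$ in (9), there is a symmetric wormhole with even $H$ for which $K$ has exactly $k$ zeros.*

*Proof.* The background (10) with $h=\gamma$ and $\mu<1$ solves (4) for every $\lambda$. On it, consider

$$-(\sigma f')'+\sigma Qf=\zeta\,\sigma r^2f .\tag{23}$$

The essential spectrum is $[\gamma^2,\infty)$. At $\zeta=\gamma^2$ the equation tends to $f''-f'+f=0$ as $s\to\infty$, which is oscillatory. So there are infinitely many simple eigenvalues $\zeta_0<\zeta_1<\dots<\gamma^2$. They are continuous in $r_0$, and the eigenfunction $f_k$ has $k$ zeros.

At $r_0=1/\sqrt2$, Eq. (11) is oscillatory. Hence $C_k$ holds, and $\zeta_k<0$, at some $r_1$ slightly above $1/\sqrt2$. At any $r_2>\max(r_1,1/\gamma)$ we have $Q>0$, so $\zeta_k>0$.

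Put $\eta=\sinh s$, $K=af$ and $h=\gamma+\chi$. Let $X^j$ be the space of $C^j$ functions of $\eta$, of the required parity, whose derivatives up to order $j$ are $O(e^{-\epsilon|\eta|})$. Here $\epsilon$ is small enough for all $r_0\in[r_1,r_2]$.

For $f,\chi\in X^2$, write (4a) and (4b) in terms of $z=W/\cosh s$, $\Pi=z'\cosh^2s$, $N$ and $J=Wu$:

$$
z'=\frac{\Pi}{\cosh^2s},\quad \Pi'=z\cosh^2s\,(T-h^2K^2-2V),\quad N'=\frac{NJ}{z\cosh s},\quad J'=z\cosh s\,(T+P-V).
$$

The right sides, and their derivatives with respect to all arguments other than $s$, are $O(1/\cosh s)$. In the variable $y$ this is a regular initial value problem on $[0,\pi/2]$. For small $(a,\chi)$ its solution therefore exists up to $s=\infty$, and depends smoothly on $(r_0,a,f,\chi)$ in the supremum norm.

Insert this metric into (23) and (4d), and divide them by $\sigma(1+\eta^2)$ and $W(1+\eta^2)$ respectively. With $f$ normalized as in (9), we obtain a smooth map from $(f,\chi,\zeta)$ into $X^0\times X^0$. It vanishes at $a=0$, $(f,\chi,\zeta)=(f_k,0,\zeta_k)$.

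At that point the metric has no first-order variation, so the derivative is triangular. Both diagonal differential operators tend to $-\partial_\eta^2$ plus a positive constant at infinity, and so are Fredholm of index zero.

- The $\chi$ operator is a positive multiple of $-(W\chi')'+2\lambda\gamma^2Wr^2\chi$. It is injective, hence invertible.
- The $f$ operator has kernel spanned by $f_k$, which the normalization removes. By self-adjointness, the variation of $\zeta$ spans its cokernel.

The implicit function theorem gives a solution for small $a$, uniformly for $r_0\in[r_1,r_2]$, with $\zeta(a,r_0)$ continuous. This function changes sign between $r_1$ and $r_2$, so it vanishes at some $r_0$. There we have a solution of (4).

Since $z,\Pi,N,J$ have finite limits, with those of $z$ and $N$ positive, this solution is a wormhole. It has $E>0$ by (8). Finally, $f$ has $k$ zeros, because it is $C^1$-close to $f_k$ and $Q>0$ outside a fixed interval. ∎

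### D. Stability

Chew and Lim conjectured that wormholes of this theory are unstable [11]. For solutions with nodes this follows from the sphaleron-type perturbations studied for solitons and black holes in [16].

**Proposition 2.** *For any $\lambda\ge0$, a non-Abelian wormhole with $k$ nodes has at least $k$ exponentially growing spherical modes.*

*Proof.* In the general spherical Ansatz, $K$ becomes a complex field $K+i\kappa$ coupled to a radial gauge potential $\alpha$. The pair $(\kappa,\alpha)$ is odd under complex conjugation, so it decouples from the other perturbations. In temporal gauge, with $dx=R\,ds/N$, its Lagrangian is

$$
\int\Big(\kappa_t^2+\frac{R^2}{2N^2}\alpha_t^2\Big)dx-\mathcal U,\qquad 
\mathcal U=\int\Big[(\kappa_x-\alpha K)^2+2\alpha\kappa K_x+\frac{N^2Q}{R^2}\kappa^2\Big]dx .
$$

The form $\mathcal U$ is closed and bounded below with respect to the kinetic norm. For $\alpha=0$ it is a Schrödinger form whose potential has positive limits. By (4c), $K$ is an eigenfunction of this form with eigenvalue zero and $k$ nodes. So $\mathcal U$ is negative on a $k$-dimensional space.

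The negative spectral subspace of $\mathcal U$ thus has dimension at least $k$, and it gives exponentially growing solutions. It is orthogonal to the pure gauge modes $(K\Xi,\Xi_x)$, with $\Xi$ of compact support, because these lie in the kernel. This orthogonality is Gauss's law. ∎

## IV. Conclusion and Outlook

We have proved that EYMH theory with a phantom field has smooth non-Abelian wormholes. In the BPS limit with $\beta v^2<3/2$, every central radius $R_0\le\sqrt{\beta/2}$ carries two infinite sequences of them, one for each parity of the Higgs field. Larger radii carry a $k$-node solution whenever the linear condition $C_k$ holds. For $\beta v^2>3/2$, only finitely many node numbers occur at any radius. For every positive Higgs self-coupling and $\beta v^2<3/2$, there are families of small amplitude with every node number.

Several questions remain open. We have not decided which low node numbers survive for $\beta v^2\ge3/2$. The much larger couplings treated in [11] belong to the kinked boundary value problem and do not settle this. We have also not shown that $C_k$ is necessary, that the solutions are unique, or that the families with $\lambda>0$ extend to large amplitude. Finally, the stability of the nodeless wormholes requires an analysis of the gravitational perturbations, where the phantom field makes the kinetic energy indefinite.

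## References

[1] G. 't Hooft, Nucl. Phys. B **79**, 276 (1974); A. M. Polyakov, JETP Lett. **20**, 194 (1974).

[2] M. K. Prasad and C. M. Sommerfield, Phys. Rev. Lett. **35**, 760 (1975); E. B. Bogomol'nyi, Sov. J. Nucl. Phys. **24**, 449 (1976).

[3] K. Lee, V. P. Nair and E. J. Weinberg, Phys. Rev. D **45**, 2751 (1992); P. Breitenlohner, P. Forgács and D. Maison, Nucl. Phys. B **383**, 357 (1992).

[4] P. Breitenlohner, P. Forgács and D. Maison, Nucl. Phys. B **442**, 126 (1995).

[5] T. A. Oliynyk, arXiv:0810.3735.

[6] H. G. Ellis, J. Math. Phys. **14**, 104 (1973); K. A. Bronnikov, Acta Phys. Pol. B **4**, 251 (1973).

[7] J. A. González, F. S. Guzmán and O. Sarbach, arXiv:0906.0420.

[8] O. Hauser, R. Ibadov, B. Kleihaus and J. Kunz, Phys. Rev. D **89**, 064010 (2014).

[9] M. Sobak, arXiv:2310.14367.

[10] G. Clément, Gen. Relativ. Gravit. (1981), doi:10.1007/BF00758214.

[11] X. Y. Chew and K.-G. Lim, arXiv:2009.13334.

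[12] X. Y. Chew and K.-G. Lim, arXiv:2109.00262.

[13] M. S. Morris and K. S. Thorne, Am. J. Phys. **56**, 395 (1988).

[14] K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985). For the use of degree together with nodal properties, see P. H. Rabinowitz, J. Funct. Anal. **7**, 487 (1971).

[15] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).

[16] M. S. Volkov, O. Brodbeck, G. Lavrelashvili and N. Straumann, arXiv:hep-th/9502045.
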